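\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newcommand{\ch}{\mathsf{CH}}
\newcommand{\gch}{\mathsf{GCH}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\oca}{\mathsf{OCA}_{ARS}}
\newcommand{\ps}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}{\subseteq}
\newcommand{\om}{\omega}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{assumption}[definition]{Assumption}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
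\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{claim}[definition]{Claim}

\begin{document}

\title[Tree Powers and Open Colorings]{Tree Powers, Ultrafilters, and Abraham-Rubin-Shelah Open Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Gilton and Neeman that the Abraham-Rubin-Shelah Open Coloring Axiom is consistent with $2^{\aleph_0}=\aleph_3$. We work with iterations of size $\aleph_1$ which remain c.c.c.\ when finitely many copies are glued together along initial segments. Over such an iteration, a sufficiently symmetric preassignment of colors is obtained by taking limits of the coloring along ultrafilters. An iteration of length $\om_3$ is then added generically, with the small iterations as conditions.
\end{abstract}

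\maketitle

\section{Introduction}

By Ramsey's Theorem, every coloring of the pairs of natural numbers in two colors has an infinite homogeneous set. Sierpi\'nski \cite{Sierpinski} showed that a coloring of the pairs of countable ordinals need not have an uncountable one. His example compares the usual order on a set of reals with a well-order, and it is far from continuous. For continuous colorings a strong positive statement is consistent.

\begin{definition}
A function $\chi:[\om_1]^2\to\{0,1\}$ is an \emph{open coloring} if there is a second countable Hausdorff topology on $\om_1$ in which both color classes are open. Equivalently, any two distinct points have disjoint neighborhoods $O,O'$ such that $\chi$ is constant on $O\times O'$. A set $A\seq\om_1$ is \emph{$\chi$-homogeneous} if $\chi$ is constant on $[A]^2$. The axiom $\oca$ says that for every open coloring $\chi$, $\om_1$ can be partitioned into countably many $\chi$-homogeneous sets.
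\end{definition}

Abraham, Rubin, and Shelah \cite{ARS} introduced this axiom, which refutes $\ch$. They proved it consistent with $2^{\aleph_0}=\aleph_2$ and asked whether the continuum can be larger. Moore \cite{Moore} showed that it cannot if one also assumes the Open Coloring Axiom of Todor\v{c}evi\'c \cite{Todorcevic}.

The forcing in \cite{ARS} adds the partition by finite conditions. Following an idea of Abraham and Shelah \cite{AS}, it is guided by a \emph{preassignment of colors}, a function $f:\om_1\to 2$ which fixes in advance the color of the piece that will receive each point. One uses $\ch$ to choose $f$ so that the forcing is c.c.c., and this limits the usual iteration to length $\om_2$. Gilton and Neeman \cite{GN} overcame the limitation and answered the question.

\begin{theorem}[Gilton--Neeman]\label{theorem:main}
The theory $\zfc+\oca+2^{\aleph_0}=\aleph_3$ is consistent relative to $\zfc$.
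\end{theorem}

Our purpose is to give a simpler proof of this theorem. We keep the central idea of \cite{GN}: a long iteration should be assembled from short ones, and a name for a preassignment should work simultaneously for several copies of a short iteration which overlap in initial segments. We carry out both parts of this plan differently.

First, we ask just one thing of a short iteration, namely that all of its \emph{tree powers} be c.c.c. A tree power consists of finitely many copies of the iteration, glued along initial segments. This property passes to increasing unions and to amalgams of two copies, so the long iteration can be added by a preparatory forcing which preserves cardinals. This takes the place of the partition products of \cite{GN}, together with their coherence conditions, the grafting and counting lemmas, and the construction in $L$.

Second, we define the preassignment by a formula. In \cite{GN} its name is built one condition at a time, and each step is justified by a double induction over partition products. Here we set
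\[
f(\alpha)=\lim_{z\to\cU}\chi(\alpha,z(\alpha)),
\]
where $z$ ranges over maps of $\om_1$ into a countable elementary submodel and $\cU$ is an ultrafilter. The required symmetry follows once the restrictions of $\cU$ to the intermediate extensions have names in the corresponding initial segments.

Several ingredients come from elsewhere. The reduction to a single countable model in Section \ref{sec:reduce} is the argument of \cite{ARS}, which is also used in \cite{GN}. Forcing with small c.c.c.\ iterations in order to add a large one is a method of Shelah (see, for example, \cite{MS}), and it is related to Irrgang's iterations along morasses \cite{Irrgang}. Increasing sequences of names for ultrafilters are familiar from iterations with ultrafilter limits \cite{GMS}, and the inductive step of Lemma \ref{lemma:fip} is the amalgamation of ultrafilters by mutual genericity, as in \cite{BCM}. Our ultrafilters are modeled on the coheirs of model theory \cite{LP}. The proofs below quote only textbook facts about forcing, elementary submodels, and $\Delta$-systems.

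Section \ref{sec:powers} introduces tree powers, and Section \ref{sec:combine} gives three ways of building iterations whose tree powers are c.c.c. Section \ref{sec:reduce} states what we need from a preassignment and reduces it to a lemma about one countable model. That lemma is proved in Section \ref{sec:preassign}, and Theorem \ref{theorem:main} is proved in Section \ref{sec:long}.

\section{Tree Powers}\label{sec:powers}

\subsection{Notation}

Let $D=\om_1\times\om$. Our iterands will be families of finite subsets of $D$, so we can record a condition in an iteration as a finite set $p$ of pairs $\la\xi,d\ra$, where $\xi$ is an ordinal and $d\in D$. For such a $p$ and a set of ordinals $Y$, write
\[
p(\xi)=\{d:\la\xi,d\ra\in p\},\qquad \supp(p)=\{\xi:p(\xi)\neq\emptyset\},\qquad p\res Y=p\cap(Y\times D).
\]
A nonempty set $\ps$ of such finite sets is always ordered by reverse inclusion. We write $\ps\res Y=\{p\res Y:p\in\ps\}$ and $\dom(\ps)=\bigcup_{p\in\ps}\supp(p)$.

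\subsection{Definitions and First Properties}

The following definition lists the features of a finite support iteration that we need.

\begin{definition}
A set of ordinals $Y$ is \emph{regular} for $\ps$ if $\ps\res Y\seq\ps$, and $p\cup q\in\ps$ whenever $p\in\ps$ and $p\res Y\seq q\in\ps\res Y$. We call $\ps$ an \emph{iteration} if every ordinal is regular for $\ps$. An iteration $\ps'$ \emph{extends} an iteration $\ps$, written $\ps\sqsubseteq\ps'$, if $\dom(\ps)$ is regular for $\ps'$ and $\ps'\res\dom(\ps)=\ps$.
\end{definition}

If $Y$ is regular for $\ps$, then $\ps\res Y$ is a complete subposet of $\ps$. We then regard $\ps\res Y$-names as $\ps$-names, and for a generic $g\seq\ps$ we write $g\res Y$ for the generic $g\cap(\ps\res Y)$.

The relation $\sqsubseteq$ is a partial order. For transitivity, suppose that $\ps\sqsubseteq\ps'\sqsubseteq\ps''$, $p\in\ps''$, and $p\res\dom(\ps)\seq q\in\ps$. Then $q'=(p\res\dom(\ps'))\cup q$ is in $\ps'$, and so $p\cup q=p\cup q'$ is in $\ps''$.

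\begin{lemma}\label{lemma:union}
Let $p$ and $q$ be conditions in an iteration $\ps$ such that $p(\xi)=q(\xi)$ for all $\xi\in\supp(p)\cap\supp(q)$. Then $p\cup q\in\ps$.
\end{lemma}
\begin{proof}
We use induction on the size of $\supp(p\cup q)$, the empty case being trivial. Let $\xi$ be its largest element, say $\xi\in\supp(p)$. By induction $t=(p\res\xi)\cup(q\res\xi)$ is in $\ps$. Since $\xi$ is regular, $p\cup q=p\cup t$ is in $\ps$.
\end{proof}

\begin{definition}
A \emph{labeled graph} is a finite, nonempty, connected graph $T$ with an ordinal attached to each edge. It is a \emph{labeled tree} if it has no cycles. For an iteration $\ps$, let $\ps^T$ be the set of tuples $r=\la r_v:v\in T\ra$ of conditions in $\ps$, indexed by the vertices of $T$, such that
\[
r_v\res\eta=r_w\res\eta\quad\text{whenever $v$ and $w$ are joined by an edge labeled $\eta$.}
\]
We order $\ps^T$ coordinatewise. The posets $\ps^T$, for labeled trees $T$, are the \emph{tree powers} of $\ps$. We say that $\ps$ is \emph{tree-c.c.c.}\ if all of them are c.c.c.
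\end{definition}

\begin{example}
If $T$ has one vertex, we identify $\ps^T$ with $\ps$. If $T$ is a single edge labeled $0$, then $\ps^T=\ps\times\ps$. If it is a single edge labeled $\eta$, then $\ps^T$ adds a generic for $\ps\res\eta$ and two mutually generic continuations of it.
\end{example}

\begin{remark}\label{remark:graphs}
If $\ps$ is tree-c.c.c., then $\ps^T$ is c.c.c.\ for every labeled graph $T$. Indeed, in any cycle the equation of an edge with the least label follows from the other equations. So we can delete edges until a tree remains, without changing $\ps^T$.
\end{remark}

For $r\in\ps^T$ and a subtree $S$ of $T$, let $r_S=\la r_v:v\in S\ra$.

\begin{lemma}\label{lemma:project}
Let $S$ be a subtree of a labeled tree $T$, let $r\in\ps^T$, and let $s\leq r_S$ in $\ps^S$. Then there is $t\leq r$ in $\ps^T$ with $t_S=s$.
\end{lemma}
\begin{proof}
Start from $t_S=s$ and add one adjacent vertex at a time. A new vertex $w$ is joined to exactly one old vertex $v$, say by an edge labeled $\eta$. Put $t_w=r_w\cup(t_v\res\eta)$. Since $r_w\res\eta=r_v\res\eta\seq t_v\res\eta$, we have $t_w\in\ps$ and $t_w\res\eta=t_v\res\eta$.
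\end{proof}

Thus $r\mapsto r_S$ is a projection. A generic $G\seq\ps^T$ therefore induces a generic $G_S\seq\ps^S$, and in particular a generic $G_v\seq\ps$ for each vertex $v$. If $v$ and $w$ are joined by an edge labeled $\eta$, then $G_v\res\eta=G_w\res\eta$. Also, since $G$ is a filter, a condition $r\in\ps^T$ belongs to $G$ as soon as $r_v\in G_v$ for all $v$.

\section{Combining Iterations}\label{sec:combine}

In this section we consider three operations on tree-c.c.c.\ iterations: taking a union, amalgamating two copies, and adding an iterand on top.

\begin{lemma}\label{lemma:directed}
The union $\ps$ of a nonempty $\sqsubseteq$-directed family of iterations is an iteration which extends each of them. If they are all tree-c.c.c., then so is $\ps$.
\end{lemma}
\begin{proof}
Each instance of regularity involves only two conditions, and so it can be checked in a member of the family. This gives the first assertion.

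For the second, let $\la r^\alpha:\alpha<\om_1\ra$ be conditions in $\ps^T$. We may assume that the sets $\bigcup_v\supp(r^\alpha_v)$ form a $\Delta$-system. Its root is contained in $X=\dom(\ps_0)$ for some member $\ps_0$ of the family. Since $\ps_0^T$ is c.c.c., there are $\alpha\neq\beta$ such that $\la r^\alpha_v\res X:v\in T\ra$ and $\la r^\beta_v\res X:v\in T\ra$ have a common extension $t\in\ps_0^T$. For each $v$, both $r^\alpha_v\cup t_v$ and $r^\beta_v\cup t_v$ are in $\ps$. They agree on $X$, and their supports are disjoint outside $X$. By Lemma \ref{lemma:union}, $r^\alpha_v\cup r^\beta_v\cup t_v\in\ps$. These unions form a common extension of $r^\alpha$ and $r^\beta$ in $\ps^T$.
\end{proof}

\begin{lemma}\label{lemma:amalgam}
Let $\ps$ and $\ps'$ be tree-c.c.c.\ iterations with domains $X$ and $X'$. Suppose that an order isomorphism $h:X\to X'$ carries $\ps$ onto $\ps'$, and that $X\cap X'=X\cap\eta=X'\cap\eta$ for some ordinal $\eta$. Then $\ps$ and $\ps'$ have a common tree-c.c.c.\ extension with domain $X\cup X'$.
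\end{lemma}
\begin{proof}
The map $h$ is the identity on $X\cap\eta$, so $\ps\res\eta=\ps'\res\eta$. Let
\[
\R=\{p\cup p':p\in\ps,\ p'\in\ps',\ p\res\eta=p'\res\eta\}.
\]
A set $u\seq(X\cup X')\times D$ belongs to $\R$ exactly when $u\res X\in\ps$ and $u\res X'\in\ps'$. Hence every ordinal, being regular for both $\ps$ and $\ps'$, is regular for $\R$. We have $\R\res X=\ps\seq\R$. Moreover, if $p\cup p'$ is as displayed and $p\seq q\in\ps$, then $p\cup p'\cup q=q\cup(p'\cup (q\res\eta))$ is in $\R$. So $\R$ extends $\ps$, and by symmetry it extends $\ps'$.

Given a labeled tree $T$, form a labeled graph $T^*$ on $T\times 2$ as follows. Join $\la v,0\ra$ to $\la v,1\ra$ with label $\eta$, for every $v$. For every edge $vw$ of $T$, with label $\zeta$ say, join $\la v,0\ra$ to $\la w,0\ra$ with label $\zeta$, and join $\la v,1\ra$ to $\la w,1\ra$ with a label $\zeta'$ such that $h[X\cap\zeta']=X'\cap\zeta$. Replacing each $r_v$ by the two conditions $r_v\res X$ and $h^{-1}(r_v\res X')$ gives an isomorphism of $\R^T$ with $\ps^{T^*}$. The latter is c.c.c.\ by Remark \ref{remark:graphs}.
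\end{proof}

Now let $\ps$ be an iteration, let $\theta$ be an ordinal with $\dom(\ps)\seq\theta$, and let $\dot\Q$ be a $\ps$-name for a family of finite subsets of $D$ which contains $\emptyset$, ordered by reverse inclusion. Define
\[
\ps\ast_\theta\dot\Q=\{p\cup(\{\theta\}\times q):p\in\ps\text{ and }p\Vdash\check q\in\dot\Q\}.
\]
Since the requirement on $p$ is preserved when $p$ is strengthened, this is an iteration extending $\ps$.

\begin{lemma}\label{lemma:top}
Suppose that $\ps$ is tree-c.c.c., and that for every labeled tree $T$ with labels in $\dom(\ps)\cup\{\theta\}$, the poset $\ps^T$ forces that $\prod_{v\in T}\dot\Q[\dot G_v]$ is c.c.c. Then $\ps\ast_\theta\dot\Q$ is tree-c.c.c.
\end{lemma}
\begin{proof}
Consider a tree power $(\ps\ast_\theta\dot\Q)^T$. An edge with a label above $\theta$ requires its endpoints to carry the same condition, so we may contract all such edges. We may then replace each label $\eta$ by the least element of $\dom(\ps)\cup\{\theta\}$ which is $\geq\eta$. Now the map
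\[
\la p_v\cup(\{\theta\}\times q_v):v\in T\ra\longmapsto\big(\la p_v:v\in T\ra,\la\check q_v:v\in T\ra\big)
\]
is an order embedding of $(\ps\ast_\theta\dot\Q)^T$ into the c.c.c.\ poset $\ps^T\ast\prod_v\dot\Q[\dot G_v]$. Its range is dense. Indeed, we can strengthen the first coordinate of a condition to some $r$ which decides the second to be $\la q_v:v\in T\ra$, and then $r_v\Vdash_\ps\check q_v\in\dot\Q$ for each $v$ by Lemma \ref{lemma:project}.
\end{proof}

\section{Reducing the Task to a Single Model}\label{sec:reduce}

Given an open coloring $\chi$ and a function $f:\om_1\to 2$, let $\Q(\chi,f)$ be the following version of the poset of \cite{ARS}. Conditions are finite partial functions $q$ from $\om_1$ to $\om$ such that
\[
\alpha\neq\beta\text{ and }q(\alpha)=q(\beta)\quad\Longrightarrow\quad\chi(\alpha,\beta)=f(\alpha)=f(\beta).
\]
These are finite subsets of $D$. A condition can be extended to any new point by giving that point any unused value.

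The next assumption is in force in this section and the following one.

\begin{assumption}\label{assumption}
$\ch$ holds, $\ps$ is a tree-c.c.c.\ iteration of size at most $\aleph_1$, and $\theta$ is an ordinal with $\dom(\ps)\seq\theta$. Moreover, $\ps$ forces that $\dot\chi$ is an open coloring, and that $\dot\cB$ is a countable base for a topology which witnesses this.
\end{assumption}

Let $\Lambda=\dom(\ps)\cup\{\theta\}$. By a \emph{tree} we now mean a labeled tree with vertices in $\om$ and labels in $\Lambda$. When a generic $G\seq\ps^T$ is given, we write $\chi_v$ for $\dot\chi[G_v]$, and similarly for other $\ps$-names. Our goal is the following counterpart of the main proposition of \cite[Section 4]{GN}.

\begin{proposition}\label{prop:name}
There is a $\ps$-name $\dot f$ for a function from $\om_1$ to $2$ such that for every tree $T$ and every generic $G\seq\ps^T$, the product $\prod_{v\in T}\Q(\chi_v,f_v)$ is c.c.c.\ in $V[G]$.
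\end{proposition}

By Lemma \ref{lemma:top}, this has the following consequence.

\begin{corollary}\label{cor:name}
There is a $\ps$-name $\dot f$ such that $\ps\ast_\theta\Q(\dot\chi,\dot f)$ is tree-c.c.c.
\end{corollary}

Fix a large regular $\lambda$. By a \emph{model} we mean a countable $M\prec H(\lambda)$ which contains $\ps$, $\theta$, $\dot\chi$, and $\dot\cB$. A tree belongs to $M$ exactly when its labels do. In that case $\ps^T$ is a c.c.c.\ poset in $M$, so for every generic $G\seq\ps^T$ we have $M[G]\prec H(\lambda)^{V[G]}$ and $M[G]\cap\om_1=M\cap\om_1$.

\begin{lemma}\label{lemma:main}
Let $M$ be a model and let $\delta=M\cap\om_1$. There is a $\ps$-name $\dot f^M$ for a function from $\om_1\setminus\delta$ to $2$ with the following property. Suppose that $T\in M$ is a tree, $G\seq\ps^T$ is generic, $n<\om$, $U\in M[G]$ is a subset of $\om_1^n$, and $a\in U$. Then there is $b\in U\cap\delta^n$ such that
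\[
\chi_v(a_i,b_i)=f^M_v(a_i)\quad\text{for all $v\in T$ and all $i<n$ with $a_i\geq\delta$.}
\]
\end{lemma}

We prove Lemma \ref{lemma:main} in Section \ref{sec:preassign}. Here we show that it suffices.

\begin{proof}[Proof of Proposition \ref{prop:name} from Lemma \ref{lemma:main}]
Take a continuous $\in$-chain of models $\la M_\gamma:\gamma<\om_1\ra$ and put $\delta_\gamma=M_\gamma\cap\om_1$. Let $\dot f$ name the function which agrees with $\dot f^{M_\gamma}$ on each interval $[\delta_\gamma,\delta_{\gamma+1})$ and is $0$ below $\delta_0$.

Fix $T$ and $G$, and work in $V[G]$. Give $\om_1$ the topology whose basic open sets are the finite intersections of members of $\bigcup_v\cB_v$. This base is countable, and every $\chi_v$ is open for this topology. In particular, for every $\alpha<\om_1$ the set
\[
K(\alpha)=\{\beta\neq\alpha:\chi_v(\alpha,\beta)=f_v(\alpha)\text{ for all }v\in T\}
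\]
is open.

\begin{claim}\label{claim:closed}
For every closed $F\seq\om_1^n$ there is $\gamma<\om_1$ such that for each $a\in F$, some $b\in F$ satisfies $b_i\in K(a_i)$ for all $i$ with $a_i\geq\delta_\gamma$.
\end{claim}
\begin{proof}[Proof of Claim \ref{claim:closed}]
Since $|\Lambda|\leq\aleph_1$, we have $T\in M_\gamma$ for all large $\gamma$, and then every basic open set belongs to $M_\gamma[G]$. As $\ps^T$ is c.c.c.\ and has size at most $\aleph_1$, $\ch$ holds in $V[G]$. So such an $M_\gamma[G]$ contains an enumeration of the closed subsets of $\om_1^n$ in length $\om_1$. Increasing $\gamma$, we arrange that $F\in M_\gamma[G]$.

Let $a\in F$. Say that $b\in F$ is \emph{correct from} $\beta$ if $b_i\in K(a_i)$ whenever $a_i\geq\delta_\beta$, and $b_i=a_i$ whenever $a_i<\delta_\beta$. The tuple $a$ is correct from all large $\beta$. Let $\beta\geq\gamma$ be least such that some $b\in F$ is correct from $\beta$, and suppose towards a contradiction that $\beta>\gamma$. Since $a$ is finite and the chain is continuous, $\beta$ is a successor, say $\beta=\alpha+1$.

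For each $i$ with $a_i\geq\delta_{\alpha+1}$, choose a basic open set $N_i$ with $b_i\in N_i\seq K(a_i)$. The set
\[
U=\{u\in F: u_i\in N_i\text{ if }a_i\geq\delta_{\alpha+1},\text{ and }u_i=a_i\text{ if }a_i<\delta_\alpha\}
\]
belongs to $M_\alpha[G]$ and contains $b$. Apply Lemma \ref{lemma:main} to $M_\alpha$, $U$, and $b$, obtaining $b'\in U$. If $\delta_\alpha\leq a_i<\delta_{\alpha+1}$, then $b_i=a_i$, and so $b'_i\in K(a_i)$. Hence $b'$ is correct from $\alpha$, contrary to the choice of $\beta$.
\end{proof}

Suppose now that the product has an uncountable antichain. By extending its members, we may assume that in each of them, say $\la q_v:v\in T\ra$, all the $q_v$ have the same domain. List this domain increasingly as a tuple $a\in\om_1^n$. Choose pairwise disjoint basic open sets $O_i\ni a_i$ such that each $\chi_v$ is constant on $O_i\times O_j$ for all $i\neq j$. Thin out the antichain so that $n$, the sets $O_i$, and the values $q_v(a_i)$ and $f_v(a_i)$ are the same for all of its members. Each member is now determined by its tuple. Let $A$ be the uncountable set of these tuples. Thinning further, we find a nonempty $I\seq n$ such that $a\mapsto a_i$ is one-to-one on $A$ for $i\in I$ and constant on $A$ for $i\notin I$.

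Let $F$ be the closure of $A$, take $\gamma$ from Claim \ref{claim:closed}, and choose $a\in A$ with $a_i\geq\delta_\gamma$ for all $i\in I$. There is $b\in F$ with $b_i\in K(a_i)$ for all $i\in I$. Since the sets $K(a_i)$ are open, we can take $b\in A$. Note that $b\neq a$.

Let $\la q_v:v\in T\ra$ and $\la q'_v:v\in T\ra$ be the conditions with tuples $a$ and $b$. Each $q_v\cup q'_v$ is a function, since $a_i=b_j$ implies $i=j$. Suppose that $a_i\neq b_j$ and $q_v(a_i)=q'_v(b_j)$. If $i\neq j$, then $q_v(a_i)=q_v(a_j)$, and so
\[
\chi_v(a_i,b_j)=\chi_v(a_i,a_j)=f_v(a_i)=f_v(a_j)=f_v(b_j).
\]
If $i=j$, then $i\in I$, and so $\chi_v(a_i,b_i)=f_v(a_i)=f_v(b_i)$. Thus $q_v\cup q'_v\in\Q(\chi_v,f_v)$ for every $v$, a contradiction.
\end{proof}

\section{Constructing Preassignments from Ultrafilters}\label{sec:preassign}

In this section we prove Lemma \ref{lemma:main}. Fix a model $M$ and let $\delta=M\cap\om_1$. Let $Z$ be the set of all functions from $\om_1$ to $\delta$ \emph{in the ground model}.

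\subsection{Coherent Names for Ultrafilters}

Let $T\in M$ be a tree and let $G\seq\ps^T$ be generic. In $V[G]$, let $\cF(G)$ be the filter on $Z$ generated by the sets
\[
[a,U]=\{z\in Z:z\circ a\in U\},\qquad\text{where }n<\om,\ a\in U\seq\om_1^n,\text{ and }U\in M[G].
\]
This filter is proper. Indeed, $[a,U]\cap[a',U']=[a^\frown a',U\times U']$, so it is enough to see that $[a,U]\neq\emptyset$. By elementarity there is $b\in U\cap M[G]$ such that $b_i=b_j$ whenever $a_i=a_j$. Then $b\in\delta^n$, and so $b=z\circ a$ for some $z\in Z$.

If $S$ is a subtree of $T$, then $M[G_S]\seq M[G]$, and hence $\cF(G_S)\seq\cF(G)$. The case of a single vertex defines $\cF(g)$ for generics $g\seq\ps$.

\begin{definition}
A $\ps$-name $\dot\cU$ for an ultrafilter on $Z$ is \emph{coherent} if for each $\eta\in\Lambda\cap M$ there is a $\ps\res\eta$-name $\dot\cU_\eta$ such that $\dot\cU[g]\cap V[g\res\eta]=\dot\cU_\eta[g\res\eta]$ for every generic $g\seq\ps$.
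\end{definition}

\begin{lemma}\label{lemma:exists}
There is a coherent name $\dot\cU$ such that $\cF(g)\seq\dot\cU[g]$ for every generic $g\seq\ps$.
\end{lemma}
\begin{proof}
We first collect, at each level $\eta\in\Lambda\cap M$, the sets which some tree power can put into its filter. Let $p\in\ps\res\eta$, and let $\dot A$ be a $\ps\res\eta$-name for a subset of $Z$. Say that $p$ \emph{certifies $\dot A$ at} $\eta$ if there are a tree $T\in M$, a vertex $v\in T$, and $r\in\ps^T$ such that
\[
r_v\res\eta=p\quad\text{and}\quad r\Vdash\dot A[\dot G_v]\in\cF(\dot G).
\]
For a fixed $\eta$, this relation has three properties.
\begin{enumerate}
\item If $p$ certifies $\dot A$ and $p\seq q\in\ps\res\eta$, then $q$ certifies $\dot A$. Indeed, by Lemma \ref{lemma:project} the witness $r$ has an extension whose coordinate at $v$ is $r_v\cup q$.
\item If $p$ certifies $\dot A$ and forces $\dot A\seq\dot B$, then $p$ certifies $\dot B$, with the same witnesses. No condition certifies $\check\emptyset$.
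\item If $p$ certifies both $\dot A$ and $\dot B$, then it certifies their intersection. To see this, take witnesses $T,v,r$ and $T',v',r'$, renaming vertices so that $T$ and $T'$ are disjoint. Join $v$ to $v'$ by an edge labeled $\eta$. The resulting tree is in $M$, and $r\cup r'$ is a condition in the corresponding tree power. This condition forces that both $\dot A[\dot G_v]$ and $\dot B[\dot G_v]=\dot B[\dot G_{v'}]$ are in $\cF(\dot G)$.
\end{enumerate}
For a generic $g\seq\ps\res\eta$, let
\[
\cF_\eta(g)=\{\dot A[g]:\text{some $p\in g$ certifies $\dot A$ at $\eta$}\}.
\]
By (1)--(3), this is a proper filter on $Z$ in $V[g]$, and \emph{every} name for one of its members is certified by a condition in $g$. Suppose that $\zeta<\eta$ is also in $\Lambda\cap M$. If $p$ certifies a $\ps\res\zeta$-name at $\eta$, then $p\res\zeta$ certifies it at $\zeta$, with the same witnesses. Therefore
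\begin{equation}\label{eq:down}
\cF_\eta(g)\cap V[g\res\zeta]\seq\cF_\zeta(g\res\zeta).\tag{$*$}
\end{equation}

By recursion on $\eta\in\Lambda\cap M$, choose a $\ps\res\eta$-name $\dot\cU_\eta$ for an ultrafilter on $Z$ such that, for every generic $g\seq\ps\res\eta$, the ultrafilter $\dot\cU_\eta[g]$ includes $\cF_\eta(g)$ and all of the earlier $\cU_\zeta=\dot\cU_\zeta[g\res\zeta]$. The earlier ultrafilters form a chain, so this is possible unless some $A\in\cU_\zeta$ is disjoint from a member of $\cF_\eta(g)$. But in that case \eqref{eq:down} gives $Z\setminus A\in\cF_\zeta(g\res\zeta)\seq\cU_\zeta$, which is absurd.

Let $\dot\cU=\dot\cU_\theta$, and let $g\seq\ps$ be generic. For each $\eta\in\Lambda\cap M$, $\dot\cU_\eta[g\res\eta]$ is an ultrafilter of $V[g\res\eta]$ included in $\dot\cU[g]$. So $\dot\cU$ is coherent. Finally, trees with one vertex witness that $\cF(g)\seq\cF_\theta(g)\seq\dot\cU[g]$.
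\end{proof}

The next lemma is the source of the symmetry of our preassignments.

\begin{lemma}\label{lemma:fip}
Let $\dot\cU$ be coherent, let $T\in M$ be a tree, and let $G\seq\ps^T$ be generic. Then $\bigcup_{v\in T}\dot\cU[G_v]$ has the finite intersection property.
\end{lemma}
\begin{proof}
We use induction on the number of vertices, the case of one vertex being trivial. Let $w$ be a leaf of $T$, joined to $v$ by an edge labeled $\eta$, and let $S$ be the subtree obtained by deleting $w$. Let $A$ be a finite intersection of members of $\bigcup_{u\in S}\dot\cU[G_u]$, let $B\in\dot\cU[G_w]$, and suppose that $A\cap B=\emptyset$. Choose a $\ps^S$-name $\dot A$ for $A$, a $\ps$-name $\dot B$ for $B$, and a condition $r\in G$ forcing $\dot A[\dot G_S]\cap\dot B[\dot G_w]=\emptyset$. Put
\[
C=\{z\in Z:\text{there is $q\in\ps$ with $q\supseteq r_w$, $q\res\eta\in G_w\res\eta$, and $q\Vdash z\in\dot B$}\}.
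\]
Then $B\seq C$ and $C\in V[G_w\res\eta]$. By coherence,
\[
C\in\dot\cU_\eta[G_w\res\eta]=\dot\cU_\eta[G_v\res\eta]\seq\dot\cU[G_v].
\]
So by the induction hypothesis there is $z\in A\cap C$. Let $q$ witness that $z\in C$. Since $q\res\eta\in G_v$, there is $t\leq r_S$ in $G_S$ such that $t_v\supseteq q\res\eta$ and $t\Vdash z\in\dot A$. Adding the coordinate $t_w=q\cup(t_v\res\eta)$ gives a condition in $\ps^T$ below $r$. It forces $z\in\dot A[\dot G_S]\cap\dot B[\dot G_w]$, a contradiction.
\end{proof}

\subsection{Taking Limits}

\begin{proof}[Proof of Lemma \ref{lemma:main}]
Take $\dot\cU$ from Lemma \ref{lemma:exists}. If $\delta\leq\alpha<\om_1$, then $z(\alpha)\neq\alpha$ for all $z\in Z$. So we may let $\dot f^M(\alpha)$ name the unique color $k$ such that
\[
\{z\in Z:\dot\chi(\alpha,z(\alpha))=k\}\in\dot\cU.
\]

Let $T$, $G$, $U$, and $a$ be as in the statement of the lemma. Choose a name $\dot U\in M$ for $U$ and a condition $r\in G$ forcing $a\in\dot U$. Fix an enumeration $\la p_\alpha:\alpha<\om_1\ra\in M$ of $\ps$, possibly with repetitions, and choose $c=\la c_v:v\in T\ra$ so that $r_v=p_{c_v}$ for each $v$. The set
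\[
W=\{b^\frown d\in\om_1^n\times\om_1^T:\la p_{d_v}:v\in T\ra\text{ is in $\ps^T$ and forces }b\in\dot U\}
\]
belongs to $M$ and contains $a^\frown c$. For each $v\in T$, the following sets are in $\dot\cU[G_v]$:
\begin{enumerate}
\item[(i)] $[a^\frown c,W]$;
\item[(ii)] $\{z\in Z:p_{z(c_v)}\in G_v\}$;
\item[(iii)] $\{z\in Z:\chi_v(a_i,z(a_i))=f^M_v(a_i)\}$, for each $i$ with $a_i\geq\delta$.
\end{enumerate}
For (iii) this is the definition of $\dot f^M$. The sets in (i) and (ii) are generators of $\cF(G_v)$, the latter because $\{\alpha:p_\alpha\in G_v\}$ belongs to $M[G_v]$ and contains $c_v$.

By Lemma \ref{lemma:fip}, some $z$ lies in all of these sets, for all $v\in T$. Let $b=z\circ a\in\delta^n$. By (i), $\la p_{z(c_v)}:v\in T\ra$ is a condition in $\ps^T$ which forces $b\in\dot U$. By (ii), this condition belongs to $G$, and so $b\in U$. By (iii), $b$ has the required colors.
\end{proof}

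This completes the proofs of Proposition \ref{prop:name} and Corollary \ref{cor:name}.

\section{Constructing the Long Iteration}\label{sec:long}

We now work over a ground model $V$ of $\gch$. Let $\A$ be the set of tree-c.c.c.\ iterations whose domain is a subset of $\om_3$ of size at most $\aleph_1$. Every such iteration has size at most $\aleph_1$. We view $\A$ as a forcing in which $\ps'$ is stronger than $\ps$ if $\ps\sqsubseteq\ps'$. Its weakest condition is the trivial iteration $\{\emptyset\}$.

\begin{lemma}\label{lemma:A}
$\A$ is ${<}\om_2$-closed and $\aleph_3$-c.c. In particular, it preserves cardinals and adds no $\om_1$-sequences of elements of $V$.
\end{lemma}
\begin{proof}
Closure follows from Lemma \ref{lemma:directed}. For the chain condition, consider $\aleph_3$ many conditions. Since $\aleph_2^{\aleph_1}=\aleph_2$, we may assume that their domains form a $\Delta$-system. Fix $\eta<\om_3$ which includes the root. At most $\aleph_2$ of the domains meet $\eta$ outside the root, and we discard these. Up to order isomorphisms of domains, there are only $2^{\aleph_1}=\aleph_2$ conditions in $\A$. So Lemma \ref{lemma:amalgam} applies to two of the remaining conditions.
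\end{proof}

Let $\cH\seq\A$ be generic over $V$, and let $\R=\bigcup\cH$. By Lemma \ref{lemma:directed}, $\R$ is an iteration in $V[\cH]$ which extends every member of $\cH$.

\begin{lemma}\label{lemma:cover}
In $V[\cH]$, every subset of $\R$ of size at most $\aleph_1$ belongs to $V$ and is included in a member of $\cH$. Consequently $\R$ is c.c.c.
\end{lemma}
\begin{proof}
Cover the set by a family of at most $\aleph_1$ members of $\cH$. Both the set and the family are in $V$, by Lemma \ref{lemma:A}. By closure, there are densely many conditions in $\A$ which, for each $\ps$ in the family, either extend $\ps$ or are incompatible with it. Such a condition in $\cH$ extends the whole family. Finally, an antichain of size $\aleph_1$ in $\R$ would be, in $V$, an antichain in a member of $\cH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Let $G\seq\R$ be generic over $V[\cH]$. By the last two lemmas, $V[\cH][G]$ has the same cardinals as $V$. In $V[\cH]$, the poset $\R$ is c.c.c.\ of size at most $\aleph_3$, and $\aleph_3^{\aleph_0}=\aleph_3$. So $2^{\aleph_0}\leq\aleph_3$ in $V[\cH][G]$.

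Let $\chi$ be an open coloring in $V[\cH][G]$, and let $\cB$ be a countable base for a topology which witnesses this. These objects are coded by a subset of $\om_1$, which has a nice $\R$-name of size at most $\aleph_1$. By Lemmas \ref{lemma:A} and \ref{lemma:cover}, this is a $\ps_0$-name in $V$ for some $\ps_0\in\cH$. Thus $\chi,\cB\in V[G\cap\ps_0]$. The statement that $\cB$ is a base for a Hausdorff topology in which $\chi$ is open is absolute. We can therefore choose $\ps_0$-names $\dot\chi,\dot\cB\in V$ for $\chi,\cB$ which satisfy Assumption \ref{assumption}. (To have this forced by the weakest condition, mix the names with names for a fixed open coloring and base from $V$.)

Suppose that $\ps\in\A$ extends $\ps_0$, and that $\dom(\ps)\seq\theta<\om_3$. Then Assumption \ref{assumption} holds in $V$ for $\ps$, $\theta$, $\dot\chi$, and $\dot\cB$. By Corollary \ref{cor:name}, $\ps$ has an extension in $\A$ of the form $\ps\ast_\theta\Q(\dot\chi,\dot f)$. By the genericity of $\cH$, there is an unbounded $\Theta\seq\om_3$ such that for each $\theta\in\Theta$, $\cH$ contains a condition
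\[
\ps^+_\theta=\ps_\theta\ast_\theta\Q(\dot\chi,\dot f_\theta)
\]
with $\ps_0\sqsubseteq\ps_\theta$. For $\theta\in\Theta$, let $e_\theta=\bigcup_{p\in G}p(\theta)$. Every condition in $G$ restricts to a condition in $G\cap\ps^+_\theta$, so every finite subset of $e_\theta$ is in $\Q(\chi,\dot f_\theta[G])$. Hence $e_\theta$ is a partial function from $\om_1$ to $\om$ whose fibers are $\chi$-homogeneous.

Let $p\in\R$, let $\alpha<\om_1$ be outside the domain of $p(\theta)$, and let $k<\om$ be outside its range. Adding $\la\theta,\la\alpha,k\ra\ra$ to $p\res\dom(\ps^+_\theta)$ gives a condition in $\ps^+_\theta$. Since $\ps^+_\theta\sqsubseteq\R$, adding it to $p$ gives a condition in $\R$. By the genericity of $G$, this has two consequences. First, $e_\theta$ is total, so its fibers partition $\om_1$ into countably many $\chi$-homogeneous sets. As $\chi$ was arbitrary, $\oca$ holds in $V[\cH][G]$. Second, the restrictions of the functions $e_\theta$ to $\om$, for $\theta\in\Theta$, are pairwise distinct. Hence $2^{\aleph_0}=\aleph_3$ in $V[\cH][G]$.
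\end{proof}

\begin{remark}
The value $\aleph_3$ enters in Lemma \ref{lemma:A}, where the root of the $\Delta$-system becomes an initial segment of each domain. Lemma \ref{lemma:amalgam} needs this, and so the argument does not give larger values of the continuum.
\end{remark}

\end{document}
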